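\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\key}{\kappa}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Branching rules for key polynomials]{Schubert curves and the branching rules \\ that lift to key polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E05; Secondary 05E10, 14M15}

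\keywords{Key polynomials, Demazure atoms, quasi-key polynomials, quasi-Schur functions, branching rules, plethysm, Schubert curves}

\begin{abstract}
We determine which positivity properties of Schur functions survive the passage to key polynomials. Products, coproducts, Kronecker coproducts, plethysms and restrictions to classical groups all come from restricting along a representation of a reductive group. We prove that, once the simple factors of the group have rank at least $22$, the coproduct is the only such operation under which key polynomials can remain positive, whether we expand in keys, quasi-keys or Demazure atoms, and however the variables are ordered. Among irreducible representations of simple groups of rank at least two, we leave only finitely many possible exceptions. The obstruction is the genus of a Schubert curve, which we recover as a limit of restricted key polynomials. For expansions in Demazure characters, we give the complete classification for all homomorphisms of reductive groups, in every type and rank.
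\end{abstract}

\maketitle

%
\section{Introduction}
%
\label{sec:introduction}

The key polynomials of Demazure \cite{Dem74} and of Lascoux and Sch\"utzenberger \cite{LS90} form a basis for the polynomial ring whose stable limits are the Schur functions. Assaf and Searles \cite{AS18} refined them into quasi-key polynomials, whose stable limits are the quasi-Schur functions of \cite{HLMvW11}, and Searles \cite{Sea20} refined these in turn into Demazure atoms. Behind these constructions is a question raised at the start of \cite{AS18}: to what extent do the positivity properties of symmetric functions persist for their lifts?

The classical positivity properties of Schur functions have a common source. If $V$ is a representation of a reductive group $H$, then substituting the weights of $V$ into a Schur polynomial gives a character of $H$. This accounts for the Littlewood--Richardson, Kronecker and plethysm coefficients, and for branching to symplectic and orthogonal groups. We may make the same substitution in a key polynomial, and ask whether the result is a nonnegative sum of Demazure characters of $H$ or, much more modestly, of Demazure atoms.

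Two cases are understood. The coproduct, which is restriction to a Levi subgroup, is key-positive as a consequence of a theorem of Mathieu \cite{Mat89}. The product is not key-positive, and criteria at the level of crystals are given in \cite{Kou20,ADG24}. Reiner and Shimozono conjectured that it is atom-positive (see \cite{Pun16}). This problem, recorded as open in \cite{AS18} and closely tied to a question of van der Kallen \cite{vdK93}, was recently settled by Hodges \cite{Hod26}, who constructed an infinite family of counterexamples.

In this paper, we treat all representations at once, and show that failure is the rule. If the simple factors of $H$ have rank at least $22$, then the weights of $V$ can be ordered so that all key polynomials restrict atom-positively if and only if $V$ is a sum of one-dimensional representations and of standard representations, or their duals, of distinct factors of type $A$ (Theorem~\ref{thm:main}). In other words, only the coproduct lifts; see Figure~\ref{fig:summary}. Since quasi-keys lie between keys and atoms, the answer for quasi-key positivity is the same.

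\begin{figure}[ht]
\[
\begin{array}{l|l|l}
\text{operation} & \text{substitution} & \text{effect on key polynomials} \\ \hline
\text{coproduct} & X+Y & \text{key-positive \cite{Mat89}} \\
\text{product} & (X,X) & \text{not atom-positive \cite{Hod26}} \\
\text{interleaved coproduct} & x_1,y_1,x_2,y_2,\ldots & \text{not atom-positive} \\
\text{Kronecker coproduct} & XY & \text{not atom-positive in any ordering} \\
\text{plethysm} & s_\mu[X],\ |\mu|\geq 2 & \text{not atom-positive in any ordering} \\
\text{classical groups} & X+X^{-1} & \text{not atom-positive in any ordering}
\end{array}
\]
\caption{\label{fig:summary}Six Schur-positive operations and their lifts, in sufficiently many variables. The last four rows follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:shuffle}, and our proof also recovers the second.}
\end{figure}

Our tool is a limit formula. Apply a Demazure operator to a restricted key polynomial and add up the coefficients. Atom positivity makes this number nonnegative. On the other hand, as the key polynomial is stretched, the suitably normalized number converges to the Euler characteristic of an intersection of Schubert varieties, which is $1-g$ for a smooth connected curve of genus $g$. Schubert curves of positive genus in Grassmannians were studied by Levinson \cite{Lev17} and by Gillespie and Levinson \cite{GL17}. We need such curves for an arbitrary representation in an arbitrary ordering, and we obtain them from an extremal argument on Young diagrams that requires no intersection number to be computed. Because the obstruction is a negative sum of coefficients, it also rules out replacing the atoms by any other nonnegative family whose cone is stable under Demazure operators.

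The same formula gives information in small rank. Apart from standard representations of type $A$ and their duals, only finitely many nontrivial irreducible representations of simple groups of rank at least two can be atom-positive (Corollary~\ref{cor:finite}). For key positivity we obtain a complete answer, for every homomorphism of reductive groups: it holds exactly for Levi restrictions, except that factors $\SL_2$ may be embedded arbitrarily in separate parts of the Dynkin diagram (Theorem~\ref{thm:key}). We do not list the atom-positive exceptions in small rank, and we classify atom positivity only when the group from which we restrict is a product of general linear groups.

%
\section{Restricting Demazure characters}
%
\label{sec:restrict}

\subsection{Keys and atoms}
\label{sec:keys}

Our groups are complex, connected and reductive, with simply connected derived subgroup. Each comes with a Borel subgroup and a maximal torus $B\supset T$, a weight lattice $\Lambda$, and a Weyl group $W$ with longest element $w_0$. For a simple root $\alpha_i$, define operators on $\mathbb{Z}[\Lambda]$ by
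\[
\pi_i f=\frac{f-e^{-\alpha_i}s_if}{1-e^{-\alpha_i}}, \qquad \theta_i=\pi_i-1 .
\]
Multiplying along reduced words gives operators $\pi_w$ and $\theta_w$, and in Bruhat order
\begin{equation}
\pi_w=\sum_{x\leq w}\theta_x, \qquad \theta_w=\sum_{x\leq w}(-1)^{\ell(w)-\ell(x)}\pi_x .
\label{e:pi-theta}
\end{equation}
We have $\pi_x\pi_w=\pi_{x*w}$, where $*$ is the Demazure product.

For $\lambda$ dominant, $\key_{w,\lambda}=\pi_we^\lambda$ is a \emph{Demazure character}, or \emph{key}, and $\theta_we^\lambda$ is a \emph{Demazure atom} (or zero). Atoms have nonnegative coefficients \cite{LS90,vdK93}. For $\GL_N$, the key $\key_{w,\lambda}$ is the key polynomial $\key_a$ with $a=w\lambda$, and we allow negative powers of $x_1\cdots x_N$. An element of $\mathbb{Z}[\Lambda]$ is \emph{key-positive}, or \emph{atom-positive}, if it is a nonnegative sum of keys, or of atoms. The first property implies the second by \eqref{e:pi-theta}. For example,
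\[
\key_{010}\,\key_{101}=(x_1+x_2)(x_1x_2+x_1x_3)=\key_{201}+\key_{120}+\key_{111}-\key_{210}
\]
is atom-positive but not key-positive.

\begin{definition}
Let $\varphi:H\rightarrow G$ be a homomorphism with $\varphi(B_H)\subset B_G$ and $\varphi(T_H)\subset T_G$, and let $\res:\mathbb{Z}[\Lambda_G]\rightarrow\mathbb{Z}[\Lambda_H]$ be restriction. Say that $\varphi$ is \emph{key-positive}, or \emph{atom-positive}, if $\res\key$ has this property for every key $\key$ of $G$.
\end{definition}

For example, the Reiner--Shimozono conjecture asserted that the diagonal map $\GL_n\rightarrow\GL_n\times\GL_n$ is atom-positive. Replacing $H$ by a finite cover changes neither property.

We write $\alpha_i$ for the simple roots of $H$, and $\beta_j$ and $\omega_j$ for the simple roots and fundamental weights of $G$. Set
\begin{equation}
m_{ji}=\pair{\res\omega_j}{\alpha_i^\vee}, \qquad\text{so that}\qquad \varphi(\alpha_i^\vee)=\sum_j m_{ji}\,\beta_j^\vee .
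\label{e:m}
\end{equation}
A highest weight vector for $G$ is also one for $H$, so $m_{ji}\geq0$.

\subsection{Two tests for positivity}
\label{sec:tests}

Let $\ev(f)$ denote the sum of the coefficients of $f$. We will use the following identities, valid for every weight $\mu$. If $i\neq i'$, and $a=\pair{\mu}{\alpha_i^\vee}$, $a'=\pair{\mu}{\alpha_{i'}^\vee}$, $c=-\pair{\alpha_{i'}}{\alpha_i^\vee}$, then summing along the $\alpha_{i'}$-string gives
\begin{equation}
\ev(\pi_i\pi_{i'}e^\mu)=(a'+1)\Bigl(a+1+\frac{ca'}{2}\Bigr), \qquad
\ev(\theta_i\theta_{i'}e^\mu)=aa'+\frac{ca'(a'+1)}{2}.
\label{e:rank2}
\end{equation}
Furthermore, $\theta_{w_0}=\prod_{\alpha>0}(e^\alpha-1)^{-1}\sum_w(-1)^{\ell(w)}w$, so Weyl's dimension formula gives
\begin{equation}
\ev(\theta_{w_0}e^\mu)=\prod_{\alpha>0}\frac{\pair{\mu}{\alpha^\vee}}{\pair{\rho}{\alpha^\vee}} .
\label{e:weyl}
\end{equation}

By the lifting property of Bruhat order, $x*s_i\geq z$ if and only if $x\geq\min(z,zs_i)$. Iterating along a reduced word for $u$ produces an element $z/u$ such that
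\begin{equation}
x*u\geq z \quad\Longleftrightarrow\quad x\geq z/u .
\label{e:quotient}
\end{equation}
In particular, $w_0/u=w_0u^{-1}$.

\begin{lemma}
Let $v\in W$. If $f$ is atom-positive, then $\ev(\pi_vf)\geq0$. If $f$ is key-positive, then $\ev(\theta_vf)\geq0$.
\label{lem:test}
\end{lemma}

\begin{proof}
The product $\pi_i\theta_w$ equals $\theta_w+\theta_{s_iw}$ if $s_iw>w$, and vanishes otherwise. Thus $\pi_v$ preserves atom positivity, which proves the first claim. For the second, \eqref{e:pi-theta} and \eqref{e:quotient} give
\[
\sum_{x\leq v}\theta_x\pi_u=\pi_{v*u}=\sum_{z/u\leq v}\theta_z
\]
for all $v$. By M\"obius inversion, $\theta_v\pi_u=\sum_{z/u=v}\theta_z$. Therefore $\theta_v$ sends each key to a sum of atoms.
\end{proof}

\subsection{Restricted keys converge to Euler characteristics}
\label{sec:limit}

We recall some standard facts about flag varieties from \cite{Bri05,BK05}. Let $X_x\subset G/B$ be the Schubert variety of dimension $\ell(x)$, and let $X^y$ be the opposite Schubert variety of codimension $\ell(y)$. Their structure sheaves give bases $\{\OO_x\}$ and $\{\OO^y\}$ of $K(G/B)$, and $\chi(\OO_x\OO^y)$ is $1$ if $y\leq x$ and $0$ otherwise. Send $e^\lambda$ to the line bundle $L_\lambda$, normalized to be globally generated for $\lambda$ dominant. This defines a surjection $\mathbb{Z}[\Lambda]\rightarrow K(G/B)$, and the Demazure character formula states that
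\begin{equation}
\chi(X_x,g)=\ev(\pi_xg) \qquad\text{for all } g\in\mathbb{Z}[\Lambda].
\label{e:demazure}
\end{equation}
The class $\OO^{s_j}$ is represented by $1-e^{-\omega_j}$.

Suppose that $y_1$ and $y_2$ involve disjoint sets of simple reflections, and that each reflection in one set commutes with each in the other. By the subword property, $X^{y_1}\cap X^{y_2}=X^{y_1y_2}$. This is a reduced, proper intersection of Cohen--Macaulay varieties, so
\begin{equation}
\OO^{y_1y_2}=\OO^{y_1}\OO^{y_2}.
\label{e:commute}
\end{equation}

The homomorphism $\varphi$ induces a morphism $\iota:H/B_H\rightarrow G/B_G$, and $\iota^*$ is represented by $\res$.

\begin{theorem}
Let $v\in W_H$ and $y\in W_G$, and put $w=y^{-1}w_0$. For any regular dominant weight $\lambda$ of $G$, we have
\begin{equation}
\lim_{k\rightarrow\infty}\frac{\ev(\pi_v\res\key_{w,k\lambda})}{\ev(\key_{w_0,k\lambda})}=\chi(X_v,\iota^*\OO^y).
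\end{equation}
\label{thm:limit}
\end{theorem}

\begin{proof}
Write $\iota_*\OO_v=\sum_xa_x\OO_x$ in $K(G/B_G)$. By \eqref{e:demazure} for $H$, the projection formula, and \eqref{e:demazure} for $G$,
\[
\ev(\pi_v\res\key_{w,k\lambda})=\sum_xa_x\ev(\pi_x\pi_we^{k\lambda})=\sum_xa_x\ev(\key_{x*w,k\lambda}).
\]
Since $L_\lambda$ is ample, $\ev(\key_{z,k\lambda})$ is a polynomial in $k$ of degree $\ell(z)$. Hence the limit is the sum of the $a_x$ with $x*w=w_0$. By \eqref{e:quotient}, these are the $a_x$ with $x\geq w_0w^{-1}=y$. Their sum is $\chi(\iota_*\OO_v\cdot\OO^y)=\chi(X_v,\iota^*\OO^y)$.
\end{proof}

Combining this with Lemma~\ref{lem:test} and \eqref{e:pi-theta} gives our obstruction.

\begin{corollary}
Let $v\in W_H$ and $y\in W_G$, and let $g\in\mathbb{Z}[\Lambda_G]$ represent $\OO^y$.
\begin{enumerate}
\item If $\varphi$ is atom-positive, then $\chi(X_v,\iota^*\OO^y)=\ev(\pi_v\res g)\geq0$.
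\item If $\varphi$ is key-positive, then $\ev(\theta_v\res g)\geq0$.
\end{enumerate}
\label{cor:obstruction}
\end{corollary}

For example, let $\GL_3$ act on $\mathrm{Sym}^4\mathbb{C}^3$, and take $v=s_2s_1$ and $y=s_1$. Then $\res\omega_1=(4,0,0)$, and \eqref{e:rank2} gives $\chi(X_v,\iota^*\OO^y)=1-3=-2$, the Euler characteristic of a plane quartic. Thus plethysm with $s_4$ is not atom-positive in three variables.

%
\section{Key positivity}
%
\label{sec:key}

\subsection{Levi subgroups}
\label{sec:levi}

We begin with the positive result, which is well known. For a set $S$ of nodes of the Dynkin diagram of $G$, let $P_S\supset L_S$ be the standard parabolic and Levi subgroups, and let $W_S$ be the Weyl group of $L_S$.

\begin{proposition}
The inclusion $L_S\subset G$ is key-positive.
\label{prop:levi}
\end{proposition}

\begin{proof}
By \cite{Mat89}, $e^\mu\key$ is key-positive for every key $\key$ and every dominant $\mu$. Choose $\mu$ orthogonal to $\beta_j^\vee$ for $j\in S$, and so large on the other simple coroots that every weight of $e^\mu\key$ pairs positively with every positive coroot outside $L_S$. If $\key_{w,\nu}$ occurs, with $w$ minimal for the weight $w\nu$, then $w\nu$ is such a weight. Its $W_S$-dominant conjugate is then dominant for $G$, and so $w\in W_S$. Dividing by the $W_S$-invariant monomial $e^\mu$ expresses $\key$ as a sum of keys of $L_S$.
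\end{proof}

\subsection{The classification}
\label{sec:key-class}

For a node $i$ of $H$, let $S_i=\{j\mid m_{ji}>0\}$. The \emph{support} of a simple factor of $H$ is the union of the sets $S_i$ over its nodes. It is empty exactly when the factor lies in the kernel of $\varphi$.

\begin{theorem}
A homomorphism $\varphi:H\rightarrow G$ is key-positive if and only if
\begin{enumerate}[label=(\roman*)]
\item distinct simple factors of $H$ have disjoint supports, and
\item for each simple factor of rank at least two with nonempty support, $\varphi$ sends its simple coroots to simple coroots of $G$.
\end{enumerate}
\label{thm:key}
\end{theorem}

\begin{proof}
Suppose $\varphi$ is key-positive. Apply Corollary~\ref{cor:obstruction}(2) with $y=s_j$ and $v=s_is_{i'}$. By \eqref{e:rank2}, with $c=-\pair{\alpha_{i'}}{\alpha_i^\vee}$, we obtain
\[
-m_{ji}m_{ji'}-c\binom{m_{ji'}}{2}\geq0 .
\]
Thus the sets $S_i$ are pairwise disjoint, proving (i), and $m_{ji}\leq1$ whenever $i$ has a neighbor. To prove (ii), let $i,i'$ be adjacent nodes in a factor with nonempty support. We must show that $S_i$ and $S_{i'}$ are singletons.

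We claim that every $j\in S_i$ is adjacent to every $j'\in S_{i'}$. If not, then by \eqref{e:commute} the class $\OO^{s_js_{j'}}$ restricts to $(1-e^{-\nu})(1-e^{-\nu'})$, where $\nu$ pairs to $1$ with $\alpha_i^\vee$ and to $0$ with $\alpha_{i'}^\vee$, and the reverse holds for $\nu'$. The operator $\theta_i\theta_{i'}\theta_i$ kills $1$, $e^{-\nu}$ and $e^{-\nu'}$, and it negates $e^{-\nu-\nu'}$. This contradicts Corollary~\ref{cor:obstruction}(2), proving the claim.

Dynkin diagrams have no cycles, so we may assume $S_{i'}=\{j'\}$, and no two nodes of $S_i$ are adjacent. Suppose $|S_i|\geq2$. The Killing form of $G$ pulls back to an invariant form for $H$, so we may use it to compute Cartan integers from \eqref{e:m}. We find that
\[
-c:=\pair{\alpha_{i'}}{\alpha_i^\vee}=\sum_{j\in S_i}\pair{\beta_{j'}}{\beta_j^\vee}\leq-2,
\]
and that $\pair{\alpha_i}{\alpha_{i'}^\vee}$ is a weighted average of the negative integers $\pair{\beta_j}{\beta_{j'}^\vee}$ for $j\in S_i$. The product of these two Cartan integers is at most $3$. Hence $c\in\{2,3\}$, each $\pair{\beta_j}{\beta_{j'}^\vee}$ equals $-1$, and some $j\in S_i$ spans a diagram of type $A_2$ with $j'$.

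Put $\lambda=\omega_j+\omega_{j'}$ and $\key=\pi_j\pi_{j'}e^\lambda$. The weights of $\key$ are $\lambda$, $\lambda-\beta_j$, $\lambda-\beta_{j'}$, $\lambda-\beta_j-\beta_{j'}$ and $\lambda-2\beta_j-\beta_{j'}$. Their restrictions pair with $(\alpha_i^\vee,\alpha_{i'}^\vee)$ as
\[
(1,1),\quad(-1,2),\quad(1+c,-1),\quad(c-1,0),\quad(c-3,1).
\]
For the rank two root system on $\{i,i'\}$, the first three are $\rho$, $s_i\rho$ and $s_{i'}\rho$, and the last two are singular. If $v$ is the longest element of $\langle s_i,s_{i'}\rangle$, then \eqref{e:weyl} gives $\ev(\theta_v\res\key)=1-1-1<0$, contradicting Lemma~\ref{lem:test}. This proves (ii).

Conversely, assume (i) and (ii). Let $H_1,\ldots,H_r$ be the simple factors with nonempty support, and let $S$ be the union of their supports. Distinct factors are orthogonal for the invariant form above, so no edge joins two different supports. Therefore the derived subgroup of $L_S$ is a product $L_1\times\cdots\times L_r$, with one semisimple group for each support. For $j\notin S$, the bundle $\iota^*L_{\omega_j}$ is numerically trivial. So $H/B_H\rightarrow G/P_S$ is constant, and $\varphi(H)\subset P_S$. Composing with $P_S\rightarrow L_S$ does not change $\res$, so by Proposition~\ref{prop:levi} we may assume $G=L_S$. Then $H_t$ maps into $L_t$.

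After passing to covers, a Demazure module for $G$ is the tensor product of a character and of Demazure modules $M_t$ for the groups $L_t$. Decompose each $M_t$ into weight spaces for the connected center of $H$. It suffices to show that the character of each such space $M$ is key-positive for $H_t$. If $H_t$ has rank at least two, then $H_t\rightarrow L_t$ is an isomorphism by (ii), and $M=M_t$ is a Demazure module. If $H_t=\SL_2$, then $M$ is a Borel-stable subspace of a representation of $\SL_2$. Injectivity of the raising operators shows that its weight multiplicities satisfy $n_{-k-2}\leq n_{-k}\leq n_k$ for $k\geq0$. Thus
\[
\ch M=(n_0-n_{-2})+\sum_{k>0}(n_k-n_{-k})\,e^k+\sum_{k>0}(n_{-k}-n_{-k-2})\,\pi_1e^k
\]
is key-positive.
\end{proof}

For example, the diagonal map for $\SL_2$ is key-positive, while $\Sp_4\subset\GL_4$ violates (ii). The key used in the proof is $\key_{0210}$, and setting $x_3=x_2^{-1}$ gives
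\[
x_1^2x_2+x_1x_2^2+x_1^2x_2^{-1}+x_1+x_2=\key_{s_1,(2,1)}+\key_{s_2,(2,1)}-\key_{1,(2,1)}+\key_{s_1,(1,0)} .
\]

%
\section{Schubert curves}
%
\label{sec:curves}

\subsection{The depth of a cell}
\label{sec:depth}

Atom positivity is harder to violate, since Corollary~\ref{cor:obstruction}(1) asks for an intersection whose Euler characteristic is negative. We look for curves cut out by Grassmannian Schubert conditions. On a Grassmannian, let $\sigma_\lambda$ and $\OO^\lambda$ denote the cohomology class and the $K$-class of the Schubert variety indexed by a partition $\lambda$, with $\sigma_\lambda=0$ if $\lambda$ is too large.

\begin{definition}
The \emph{depth} of the cell $b$ in row $r$ and column $c$ of a Young diagram is $d(b)=r+c-2$.
\end{definition}

There are $\binom{h+1}{2}$ cells of depth less than $h$. Depth governs the first correction to a Schubert class, as follows.

\begin{lemma}
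Summing over the cells $b$ that can be added to $\lambda$, we have
\[
\ch(\OO^\lambda)=\sigma_\lambda-\frac12\sum_bd(b)\,\sigma_{\lambda+b}+\text{terms of higher degree}.
\]
\label{lem:ch}
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\ldots$ be the Chern roots of the dual tautological subbundle, and put $z_k=1-e^{-\xi_k}$. Then $\ch(\OO^\lambda)$ is the Grothendieck polynomial $G_\lambda(z)$ \cite{Buc02}. Write $b=(r,c)$. By Lenart's Schur expansion \cite{Len00},
\[
G_\lambda(z)=s_\lambda(z)-\sum_b(r-1)\,s_{\lambda+b}(z)+\cdots .
\]
The bialternant formula gives $\sum_k\xi_k^2\,\partial s_\lambda/\partial\xi_k=\sum_b(c-r)s_{\lambda+b}$. Since $z_k=\xi_k-\xi_k^2/2+\cdots$, it follows that $s_\lambda(z)=s_\lambda(\xi)-\frac12\sum_b(c-r)s_{\lambda+b}(\xi)+\cdots$. Finally, $(r-1)+(c-r)/2=d(b)/2$.
\end{proof}

Let $X$ be a smooth projective variety of dimension $D\geq1$, with morphisms $f_1,\ldots,f_t$ to Grassmannians, and put $\eta_s=f_s^*\sigma_1$. For a tuple of partitions $\boldsymbol\lambda=(\lambda^1,\ldots,\lambda^t)$, write
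\[
\sigma_{\boldsymbol\lambda}=\prod_sf_s^*\sigma_{\lambda^s}, \qquad \OO^{\boldsymbol\lambda}=\prod_sf_s^*\OO^{\lambda^s}.
\]
By Kleiman's theorem \cite{Kle74}, $\sigma_{\boldsymbol\lambda}$ is the class of an effective cycle. If $\boldsymbol\lambda$ has $D-1$ cells in all, then Lemma~\ref{lem:ch} and the Hirzebruch--Riemann--Roch theorem give
\begin{equation}
2\chi(X,\OO^{\boldsymbol\lambda})=\int_Xc_1(X)\,\sigma_{\boldsymbol\lambda}-\sum_bd(b)\int_X\sigma_{\boldsymbol\lambda+b},
\label{e:genus}
\end{equation}
where $b$ runs over the cells that can be added to one of the $t$ diagrams.

For example, take $X=\Gr(4,8)$ with three identity maps, and $\boldsymbol\lambda=(321,321,21)$. The cells that can be added to the three diagrams have depths $3$, $3$ and $2$, respectively. Since $c_1(X)=8\sigma_1$, the Euler characteristic is $0$.

\subsection{Curves of negative Euler characteristic}
\label{sec:negative}

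In this example, every addable cell is deep because the diagrams are staircases. For general maps $f_s$, we cannot tell whether staircases meet at all. The following lemma avoids this question.

\begin{lemma}
Suppose that $\sum_s\eta_s$ is ample, and that $h_1,\ldots,h_t$ are positive integers such that
\begin{enumerate}[label=(\roman*)]
\item $\sum_s\binom{h_s+1}{2}<D$, and
\item $\sum_sh_s\eta_s-c_1(X)$ is ample.
\end{enumerate}
Then there is a tuple $\boldsymbol\lambda$ with $\sigma_{\boldsymbol\lambda}\neq0$ and $\chi(X,\OO^{\boldsymbol\lambda})<0$.
\label{lem:extremal}
\end{lemma}

\begin{proof}
Define the \emph{excess} of a cell $b$ in the $s$th diagram to be $d(b)-h_s$. Since $(\sum_s\eta_s)^D>0$, the Pieri rule shows that some tuple $\boldsymbol\mu$ with $D$ cells has $\int\sigma_{\boldsymbol\mu}>0$. Among all such tuples, choose $\boldsymbol\mu$ to minimize the total excess of its cells. Let $b_0$ be a cell of $\boldsymbol\mu$ of greatest excess. This excess is nonnegative by (i), and $b_0$ is a removable corner because it is a deepest cell of its diagram. Put $\boldsymbol\lambda=\boldsymbol\mu-b_0$. Then $\int(\sum_s\eta_s)\sigma_{\boldsymbol\lambda}\geq\int\sigma_{\boldsymbol\mu}>0$, so $\sigma_{\boldsymbol\lambda}$ is a nonzero effective curve class.

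If $\int\sigma_{\boldsymbol\lambda+b}>0$, then by minimality the excess of $b$ is at least that of $b_0$. So $d(b)\geq h_s$, where $b$ is added to the $s$th diagram. By the Pieri rule,
\[
\sum_bd(b)\int\sigma_{\boldsymbol\lambda+b}\geq\int\Bigl(\sum_sh_s\eta_s\Bigr)\sigma_{\boldsymbol\lambda}.
\]
The result now follows from \eqref{e:genus} and (ii).
\end{proof}

For example, the lemma applies to three identity maps of $\Gr(6,12)$ with $(h_1,h_2,h_3)=(5,4,4)$, since $15+10+10<36$ and $5+4+4>12$.

%
\section{Atom positivity}
%
\label{sec:atom}

\subsection{Orderings and cuts}
\label{sec:cuts}

Let $V^1,\ldots,V^r$ be representations of $H$, with direct sum $V$, and let $G=\GL(V^1)\times\cdots\times\GL(V^r)$. The keys of $G$ are products of key polynomials in $r$ disjoint sets of variables.

\begin{definition}
An \emph{ordering} of $V$ is a choice, for each $V^s$, of an ordered basis of weight vectors in which $B_H$ acts by upper triangular matrices. A \emph{cut} is a proper nonzero initial segment of one of these bases.
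\end{definition}

An ordering determines $\varphi:H\rightarrow G$, and $\res$ substitutes the weights of the basis vectors for the variables. We call the ordering key-positive or atom-positive according as $\varphi$ is. For example, the orderings of the usual basis of $\mathbb{C}^m\otimes\mathbb{C}^n$ for $\GL_m\times\GL_n$ list the monomials $x_iy_j$ along a linear extension of the product order.

Cuts correspond to the nodes $j$ of $G$. The span $U_j$ of a cut is stable under $B_H$, and the sum of its weights is $\nu_j=\res\omega_j$. The subspace $U_j$ defines a morphism from $H/B_H$ to a Grassmannian. Under this morphism, $\OO^\lambda$ pulls back to $\iota^*\OO^y$, where $y$ is the Grassmannian permutation with descent $j$ and shape $\lambda$.

A connected set of nodes of $H$ of type $A_{n-1}$ gives a subgroup $\SL_n$, whose flag variety is a Schubert variety of $H/B_H$. On this subvariety, the morphism above factors through the partial flag variety determined by the nodes $i$ with $m_{ji}>0$, where $\sigma_1$ pulls back to the ample class $\sum_im_{ji}\varpi_i$. Here $\varpi_i$ denotes a fundamental weight of $\SL_n$. Euler characteristics do not change under pullback from a partial flag variety to the complete one.

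For the next three lemmas, suppose $H$ has a chain of nodes $1,\ldots,21$ of type $A_{21}$, and let $K=\SL_{12}$ be the subgroup with nodes $6,\ldots,16$.

\begin{lemma}
If the ordering is atom-positive, then $\sum_{i=6}^{16}m_{ji}\leq1$ for every cut $j$.
\label{lem:one-cut}
\end{lemma}

\begin{proof}
Otherwise, there are nodes $6\leq i\leq i'\leq16$ such that either $i<i'$ and $m_{ji},m_{ji'}\geq1$, or $i=i'$ and $m_{ji}\geq2$. Put $e=i'-i$, so that $0\leq e\leq10$. Consider the subgroup $\SL_{12+e}$ with nodes $i-5,\ldots,i'+5$, and let $X$ be its partial flag variety determined by the cut. The block sizes $n_0,\ldots,n_q$ of $X$ refine $(6,e,6)$. Hence
\[
D=\sum_{a<b}n_an_b\geq36+12e .
\]
The coefficient in $c_1(X)$ of the fundamental weight between two consecutive blocks is the sum of their sizes.

Apply Lemma~\ref{lem:extremal} with $t=1$ and $h_1=e+7$. Condition (i) holds, since $(e+7)(e+8)/2<36+12e$ is equivalent to $e^2-9e-16<0$. If $e>0$, then every coefficient of $c_1(X)$ is at most $6+e<h_1$. If $e=0$, then the coefficient at $i$ is at most $12<2h_1$, and the others are at most $6<h_1$. So condition (ii) holds as well. We obtain a Grassmannian permutation $y$ with $\chi(X_v,\iota^*\OO^y)<0$, where $X_v$ is the flag variety of $\SL_{12+e}$. This contradicts Corollary~\ref{cor:obstruction}(1).
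\end{proof}

This bound determines how $K$ acts. Write $\varepsilon_1,\ldots,\varepsilon_{12}$ for the weights of its standard representation.

\begin{lemma}
Suppose $\sum_{i=6}^{16}m_{ji}\leq1$ for every cut $j$. Then in each ordered basis, the sequence of nonzero $K$-weights is a concatenation of \emph{runs}, each equal to $(\varepsilon_1,\ldots,\varepsilon_{12})$ or to $(-\varepsilon_{12},\ldots,-\varepsilon_1)$.
\label{lem:runs}
\end{lemma}

\begin{proof}
The sum of the $K$-weights in any initial segment is zero or a fundamental weight. Each $K$-weight is a difference of two such sums. So, modulo $\varepsilon_1+\cdots+\varepsilon_{12}$, it is the indicator vector of a cyclic interval of $\{1,\ldots,12\}$. The set of weights is invariant under $S_{12}$, so this interval has size $0$, $1$, $11$ or $12$. Thus every nonzero weight is some $\pm\varepsilon_k$.

Let $a_k$ and $b_k$ count the occurrences of $\varepsilon_k$ and $-\varepsilon_k$ in an initial segment. The raising operators preserve the span of the segment, and they are injective on the weight spaces for $\varepsilon_{k+1}$ and $-\varepsilon_k$. Hence $a_1\geq\cdots\geq a_{12}$ and $b_1\leq\cdots\leq b_{12}$. The hypothesis now reads
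\[
(a_1-a_{12})+(b_{12}-b_1)\leq1 .
\]
When both differences vanish, the next nonzero weight must be $\varepsilon_1$ or $-\varepsilon_{12}$. After that, the inequalities force each successive nonzero weight until the run is complete.
\end{proof}

\begin{lemma}
If the ordering is atom-positive, then $V$ has at most one nontrivial irreducible $K$-summand, and such a summand is the standard representation or its dual.
\label{lem:two-cuts}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:one-cut} and \ref{lem:runs}, it is enough to show that there is at most one run. Suppose there are two, and let $j_1$ and $j_2$ be the cuts ending at their sixth vectors. On the flag variety of $K$, the associated morphisms factor through $X=\Gr(6,12)$. Call them $f_1$ and $f_2$, and let $f_3$ be the identity of $X$. Completed runs and zero weights contribute trivial Chern classes. So for $s=1,2$, the class $f_s^*\sigma_\lambda$ is $\sigma_\lambda$ or $\sigma_{\lambda'}$, according to the type of the run. In particular, $\eta_1=\eta_2=\eta_3=\sigma_1$.

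Lemma~\ref{lem:extremal} with $(h_1,h_2,h_3)=(5,4,4)$ gives a tuple $\boldsymbol\lambda$ with $\chi(X,\OO^{\boldsymbol\lambda})<0$ and $\sigma_{\boldsymbol\lambda}\neq0$. The latter condition puts $\lambda^1$ and $\lambda^2$ inside the $6\times6$ square. Therefore the Grassmannian permutation $y_s$ with descent $j_s$ and shape $\lambda^s$ moves only the six positions on either side of the cut $j_s$. These lie between the first and last vectors of its run, and different runs occupy disjoint intervals. So $\OO^{y_1}\OO^{y_2}=\OO^{y_1y_2}$ by \eqref{e:commute}. Finally, $\OO^{\lambda^3}$ pulls back to the class of a Schubert variety $X_v$ in the flag variety of $K$. Thus
\[
\chi(X_v,\iota^*\OO^{y_1y_2})=\chi(X,\OO^{\boldsymbol\lambda})<0,
\]
contradicting Corollary~\ref{cor:obstruction}(1).
\end{proof}

\subsection{Only the coproduct lifts}
\label{sec:main}

Call a simple factor of $H$ \emph{large} if it has rank at least $22$ or has type $A_{21}$. Say that a simple factor acts \emph{simply} on $V$ if either it acts trivially, or it has type $A$ and $V$ is the sum of trivial representations and one copy of its standard representation or of the dual.

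\begin{theorem}
If some ordering of $V$ is atom-positive, then every large simple factor of $H$ acts simply on $V$. If all simple factors of $H$ are large, then the following are equivalent:
\begin{enumerate}
\item some ordering of $V$ is atom-positive;
\item some ordering of $V$ is key-positive;
\item every simple factor of $H$ acts simply on $V$.
\end{enumerate}
\label{thm:main}
\end{theorem}

\begin{proof}
Let $H'$ be a large factor that acts nontrivially. It is of classical type and contains a chain of type $A_{21}$. The subgroup $K$ acts nontrivially on every nontrivial irreducible $H'$-summand of $V$. By Lemma~\ref{lem:two-cuts}, there is exactly one such summand, and the nonzero $K$-weights of $V$ form a single run.

If $H'$ has type $B$, $C$ or $D$, then changing the signs of twelve coordinates gives an element of its Weyl group that acts as $-1$ on the torus of $K$. The $K$-weights of $V$ are then stable under negation, which a single run is not. So $H'$ has type $A$. Let $\mu$ be the highest weight of the nontrivial summand, viewed as a vector. A simple coroot of $K$ pairs positively with exactly one weight of $V$, and the pairing is $1$. Unless all entries of $\mu$ but one are equal, at least two rearrangements of $\mu$ pair positively with this coroot. So all entries but one are equal, and the remaining entry differs from them by $1$. Therefore $H'$ acts simply. This proves the first claim, and with it that (1) implies (3).

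Assume (3). Two different simple factors cannot both act nontrivially on one irreducible $H$-summand, since each would then act with multiplicity at least two. Decompose each $V^s$ into irreducibles, and list the basis of each irreducible summand consecutively. This ordering satisfies both conditions of Theorem~\ref{thm:key}, so (2) holds. Finally, (2) implies (1).
\end{proof}

For example, for $m\geq22$ and $n\geq2$, no ordering of the monomials $x_iy_j$ with $i\leq m$ and $j\leq n$ sends all key polynomials to nonnegative sums of products of atoms in $X$ and in $Y$. The same holds for the monomials $x_ix_j$ with $i\leq j\leq m$, and for restriction from $\GL_{2m}$ to $\Sp_{2m}$. Taking $V^1=V^2=\mathbb{C}^m$ recovers the failure of the Reiner--Shimozono conjecture, due to Hodges \cite{Hod26}. In each case, Theorem~\ref{thm:limit} shows that a Demazure operator takes the offending restriction to a polynomial whose coefficients have negative sum.

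Key polynomials are sums of quasi-key polynomials \cite{AS18}, and these are sums of atoms \cite{Sea20}. So when $H$ is a product of large general linear groups, the conditions of Theorem~\ref{thm:main} are also equivalent to the existence of an ordering in which every key restricts to a nonnegative sum of products of quasi-keys.

Even for the coproduct, the ordering matters. By Theorem~\ref{thm:key}, key positivity requires the variables of each factor of rank at least two to be consecutive. Atom positivity fails as soon as two alphabets are interleaved away from their ends.

\begin{proposition}
Let $\GL_m\times\GL_n$ act on $V^1=\mathbb{C}^m\oplus\mathbb{C}^n$. If some cut contains at least five basis vectors of each summand and omits at least five of each, then the ordering is not atom-positive.
\label{prop:shuffle}
\end{proposition}

\begin{proof}
Take the subgroup $\SL_{10}\times\SL_{10}$ centered at the cut. The cut defines a morphism $f_1$ from $X=\Gr(5,10)\times\Gr(5,10)$ to a Grassmannian. Let $f_2$ and $f_3$ be the projections, so that $\eta_1=\eta_2+\eta_3$ and $c_1(X)=10\eta_1$. Lemma~\ref{lem:extremal} applies with $(h_1,h_2,h_3)=(7,4,4)$, since $28+10+10<50$ and $7+4>10$. The conditions $\lambda^2$ and $\lambda^3$ together define a Schubert variety $X_v$ of $H/B_H$, and $\lambda^1$ defines $y$. Now apply Corollary~\ref{cor:obstruction}(1).
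\end{proof}

\subsection{Plethysm and quasi-Schur functions}
\label{sec:consequences}

Theorem~\ref{thm:main} handles groups of large rank. In small rank, plane curves handle representations of large highest weight.

\begin{corollary}
Exclude the standard representations of the groups $\SL_n$ and their duals. Then there are only finitely many pairs $(H,V)$, with $H$ simple of rank at least two and $V$ a nontrivial irreducible representation, such that $V$ has an atom-positive ordering.
\label{cor:finite}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $H$ has rank at most $21$. For the first cut, $\nu_1$ is the highest weight of $V$. Let $i'$ be any node and let $i$ be a neighbor, so that $c=-\pair{\alpha_{i'}}{\alpha_i^\vee}\geq1$. Corollary~\ref{cor:obstruction}(1) with $y=s_1$ and $v=s_is_{i'}$ gives, by \eqref{e:rank2},
\[
(m_{1i'}-1)\Bigl(m_{1i}-1+\frac{c\,m_{1i'}}{2}\Bigr)\leq1 .
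\]
Hence $m_{1i'}\leq3$ for every $i'$, which leaves finitely many highest weights.
\end{proof}

Finally, we return to the stable setting. Recall from \cite{HLMvW11} that the quasi-Schur polynomial $QS_\alpha$ is the sum of the atoms indexed by the weak compositions that flatten to $\alpha$. The coproduct of quasi-Schur functions is positive \cite{BLvW11}, but the Kronecker coproduct is not.

\begin{corollary}
Order the alphabet $XY$ lexicographically. For some $\alpha$, the expansion of $QS_\alpha(XY)$ in the products $QS_\beta(X)QS_\gamma(Y)$ has a negative coefficient.
\end{corollary}

\begin{proof}
Suppose not. Keep $22$ variables in $X$ and $2$ in $Y$, and let $z_1,\ldots,z_{44}$ be the ordered products. If $\alpha$ has $44$ parts, then $QS_\alpha(z_1,\ldots,z_{44})$ is the single atom indexed by $\alpha$, so this atom restricts atom-positively to $\GL_{22}\times\GL_2$. After multiplication by a power of $z_1\cdots z_{44}$, every key is a sum of such atoms. Multiplication by a character of the group permutes the atoms. So the lexicographic ordering of $\mathbb{C}^{22}\otimes\mathbb{C}^2$ is atom-positive, contradicting Theorem~\ref{thm:main}.
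\end{proof}

%
%

\end{document}
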